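\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\pdim}{\mathrm{pdim}}
\newcommand{\cov}{\overline{\theta}_1}

\title[The Prague dimension of sparse random graphs]{The Prague dimension of sparse random graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph has Prague dimension at most $t$ if it is an induced subgraph of a direct product of $t$ complete graphs.
Using the differential equation method, Joos and Mattos proved that with high probability $G_{n,p}$ has Prague dimension $O_\eps(pn\log n/\log pn)$ whenever $(\log n)^{2+\eps}n^{-1}\le p<n^{-\eps}$.
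We give a short, self-contained proof of this theorem and of their companion result on covering non-edges by independent sets.
The proof works for all $2/n\le p\le n^{-\eps}$.

We replace the random greedy process by a variant of a weighted process of Martinsson.
One application of Markov's inequality then shows that each non-edge is covered with the required probability.
\end{abstract}

\maketitle

\section{Introduction}

The Prague dimension goes back to work of Nešetřil, Pultr and Rödl~\cite{NP,NR} in the 1970s.
In a direct product of complete graphs, two tuples are adjacent when they differ in every coordinate, and $\pdim(G)$ is the least number of factors for which such a product has an induced copy of $G$.
Improving a bound of Alon~\cite{Alon}, Eaton and Rödl~\cite{ER} proved that $\pdim(G)=O(D\log n)$ for $n$-vertex graphs of maximum degree $D$, and more generally for $D$-degenerate graphs.

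For constant $p$, Guo, Patton and Warnke~\cite{GPW} established that $\pdim(G_{n,p})$ is typically of order $n/\log n$.
Molnar, Rödl, Sales and Schacht~\cite{MRSS} took up the sparse case and found the order to be $pn$ when $n^{-1/3}\log^{4/3}n\ll p\ll n^{-\eps}$.
Joos and Mattos~\cite{JM} then proved the following theorem under the stronger assumption $p\ge(\log n)^{2+\eps}n^{-1}$.
Our purpose is to give it a simpler proof.\footnote{Throughout, $\eps$ is fixed, $n\to\infty$, and logarithms are to base $e$.}

\begin{theorem}\label{thm:prague}
If $\eps\in(0,1)$ and $2/n\le p\le n^{-\eps}$, then with high probability
\[
\pdim(G_{n,p})=O_\eps\left(\frac{pn\log n}{\log pn}\right).
\]
\end{theorem}

For $n^{-1+\eps}\le p\le n^{-\eps}$ this matches the lower bound of~\cite{MRSS}, recalled in Lemma~\ref{lem:lower}, so in that range $\pdim(G_{n,p})=\Theta_\eps(pn)$ with high probability.

As in~\cite{JM}, we look for a random independent set that contains each vertex with probability $O(\lambda)$ and each non-edge with probability $\Omega(\lambda^2)$, where $\lambda$ has order $(\log pn)/(pn)$.
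Joos and Mattos obtain one from the random greedy process.
To analyse it they track the degree of every surviving vertex with Freedman's inequality, and then control the accumulated error in a long product of conditional probabilities.
We instead use a process in which this product cancels.
Each vertex is selected with probability $\lambda$ divided by the product of the probabilities with which its earlier neighbours were rejected, up to a fixed cap.
All that remains is to show that the cap is avoided with probability at least $1/2$ in a suitable auxiliary process, and a first moment does this.

The process comes from fractional colouring.
Martinsson~\cite{Mar} (see also Martinsson and Steiner~\cite{MS}) introduced such a process for triangle-free degenerate graphs, along with the change of measure and first moment argument that we adapt.
Bradač, Fox, Steiner, Sudakov and Zhang~\cite[Lemma~2.1]{BFSSZ} carried out his argument with a threshold on the weights, and their proof is the closest to ours.
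The form of our update rule is that of Dhawan~\cite{Dha} and of Allen, Dhawan and Noel~\cite{ADN}, who treat $C_4$-free graphs; capped weights already occur in Johansson's colouring argument, see~\cite[Chapter~13]{MR}.
The lower bounds in these arguments concern a single vertex.
What we add is that a cap inversely proportional to the maximum codegree gives the same kind of bound for every non-adjacent \emph{pair}.

The same estimate determines the order of $\cov(G_{n,p})$, where $\cov(G)$ is the least size of a family of independent sets such that each non-edge of $G$ lies in one of them.
This is the clique cover number of Erd\H{o}s, Goodman and Pósa~\cite{EGP}, taken in the complement of $G$.
The lower bound in the next theorem is due to Guo, Patton and Warnke~\cite{GPW} for $pn\to\infty$, and the upper bound is due to Joos and Mattos~\cite{JM} for $pn\ge(\log n)^{2+\eps}$.

\begin{theorem}\label{thm:cover}
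If $\eps\in(0,1)$ and $2/n\le p\le n^{-\eps}$, then with high probability
\[
\cov(G_{n,p})=\Theta_\eps\left(\frac{n^2\log n}{\alpha^2(G_{n,p})}\right).
\]
\end{theorem}

Both theorems reach down to constant average degree because our argument does not need the degrees to be concentrated.
It says nothing about the random greedy process itself, for which~\cite{JM} also gives asymptotically exact covering probabilities.

Section~\ref{sec:main} defines the process and derives both theorems from the key estimate, Theorem~\ref{thm:pair}.
Section~\ref{sec:process} records two properties of the process, from which Section~\ref{sec:pair} deduces that estimate.
Section~\ref{sec:standard} contains the routine facts about $G_{n,p}$.

\section{Proofs of the main theorems}\label{sec:main}

Let $D>r\ge1$ be real numbers.
Call an $n$-vertex graph $G$ \emph{$(D,r)$-sparse} if the following hold.
\begin{enumerate}[label=(P\arabic*)]
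\item\label{P1} The vertices can be labelled $1,\dots,n$ so that $N^-(x)\coloneqq\{y<x: xy\in E(G)\}$ has size at most $D$ for every $x$.
\item\label{P2} Any two distinct vertices have at most $r$ common neighbours.
\end{enumerate}
Given such a graph, fix a labelling as in~\ref{P1} and put
\[
\lambda\coloneqq\frac{\log(D/r)}{20D}\qquad\text{and}\qquad\kappa\coloneqq\frac1{4r}.
\]
The \emph{weighted independent set process} generates $\xi_1,\dots,\xi_n\in\{0,1\}$ in this order.
At step $x$ it computes
\begin{equation}\label{eq:process}
w_x\coloneqq\lambda\prod_{y\in N^-(x)}\frac{1-\xi_y}{1-q_y}
\qquad\text{and}\qquad
q_x\coloneqq\min\{w_x,\kappa\},
\end{equation}
and tosses a coin, setting $\xi_x=1$ with probability $q_x$ and $\xi_x=0$ otherwise.
Its output is $I\coloneqq\{x:\xi_x=1\}$.
If an earlier neighbour of $x$ lies in $I$, then $q_x=0$, so $I$ is independent.

For the upper bounds we need only the following fact about the random graph.

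\begin{lemma}\label{lem:sparse}
Let $\eps\in(0,1)$ and $2/n\le p\le n^{-\eps}$, and put $D=6pn/\eps$ and $r=D(pn)^{-\eps/2}$.
Then $G_{n,p}$ is $(D,r)$-sparse with probability at least $1-7/n$.
\end{lemma}

These parameters satisfy $D>r\ge1$, and they give
\begin{equation}\label{eq:lambda}
\lambda=\frac{\eps^2\log pn}{240\,pn}.
\end{equation}
Here is the key estimate.

\begin{theorem}\label{thm:pair}
In a $(D,r)$-sparse graph, every vertex $x$ and every non-edge $uv$ satisfy
\[
\PP[x\in I]\le\lambda\qquad\text{and}\qquad\PP[u,v\in I]\ge\lambda^2/2.
\]
\end{theorem}

We pass from here to the main theorems by independent sampling, following~\cite{JM}.

\begin{proof}[Proof of Theorem~\ref{thm:prague}, assuming Lemma~\ref{lem:sparse} and Theorem~\ref{thm:pair}]
Let $G$ be $(D,r)$-sparse and let $I_1,I_2,\dots$ be independent copies of $I$.
Colour each vertex with the least $j$ for which $I_j$ contains it, and give it a private colour if there is no such $j$.
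This colouring is proper.
For a non-edge $uv$, let $\rho\coloneqq\PP[u\in I\text{ or }v\in I]$.
By Theorem~\ref{thm:pair} we have $0<\rho\le2\lambda$, and $u$ and $v$ receive the same colour with probability
\[
\sum_{j\ge1}(1-\rho)^{j-1}\,\PP[u,v\in I]=\frac{\PP[u,v\in I]}{\rho}\ge\frac\lambda4.
\]

Take $t\coloneqq\lceil8\lambda^{-1}\log n\rceil$ independent colourings $c_1,\dots,c_t$ of this kind.
Since $\binom n2e^{-\lambda t/4}<1$, there is an outcome in which every non-edge is monochromatic in some $c_i$.
The map $x\mapsto(x,c_1(x),\dots,c_t(x))$ is injective, and in this outcome two vertices are adjacent exactly when their images differ in every coordinate.
Thus every $(D,r)$-sparse graph satisfies
\[
\pdim(G)\le t+1\le\frac{8\log n}{\lambda}+2=\frac{160D\log n}{\log(D/r)}+2.
\]
Lemma~\ref{lem:sparse} and~\eqref{eq:lambda} now give the theorem.
\end{proof}

The next lemma collects known bounds in the opposite direction; see~\cite{GPW} for the second and~\cite{MRSS} for the third.
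It plays no part in Theorem~\ref{thm:prague}, and we prove it only to keep the paper self-contained.

\begin{lemma}\label{lem:lower}
If $\eps\in(0,1)$ and $2/n\le p\le n^{-\eps}$, then with high probability
\[
\alpha(G_{n,p})\le\frac{5\log pn}{p},\qquad
\cov(G_{n,p})\ge\frac{\eps(pn)^2\log n}{40\log^2pn}
\qquad\text{and}\qquad
\pdim(G_{n,p})\ge\frac{\eps pn}{5}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cover}, assuming Lemmas~\ref{lem:sparse} and~\ref{lem:lower} and Theorem~\ref{thm:pair}]
Let $G$ satisfy the conclusions of both lemmas, so that $\lambda$ is given by~\eqref{eq:lambda}.
The probability that $t\coloneqq\lceil4\lambda^{-2}\log n\rceil$ independent copies of $I$ leave some non-edge uncovered is at most $\binom n2e^{-\lambda^2t/2}<1$.
Hence $\cov(G)\le t$.
Moreover, $G$ has at most $Dn=o(n^2)$ edges, so
\[
\alpha(G)^2\ge\EE\big[|I|^2\big]=\sum_{u,v}\PP[u,v\in I]\ge(1-o(1))\frac{\lambda^2n^2}{2}.
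\]
Together with Lemma~\ref{lem:lower}, these bounds show that $\cov(G)=\Theta_\eps(\lambda^{-2}\log n)$ and $\alpha(G)=\Theta_\eps(\lambda n)$, as required.
\end{proof}

\section{The weighted independent set process}\label{sec:process}

Since $\kappa<1$, the formulas in~\eqref{eq:process} define $w_x$ and $q_x$ as functions of $\xi_1,\dots,\xi_{x-1}$ for every $\xi\in\{0,1\}^n$.
For disjoint vertex sets $A$ and $B$, consider the \emph{forced process} which, without tossing a coin, sets $\xi_x=1$ for $x\in A$ and $\xi_x=0$ for $x\in B$.
It computes all $w_x$ and $q_x$ by~\eqref{eq:process}, and it treats the other vertices as before.
We write $\PP_{A,B}$ and $\EE_{A,B}$ for probability and expectation in this process.
Forcing is not the same as conditioning; part~(i) below is the only relation between the two processes that we use.

\begin{lemma}\label{lem:forced}
For all disjoint $A,B\subseteq V(G)$ and every vertex $x$,
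\begin{enumerate}[label=\normalfont(\roman*),itemsep=4pt]
\item $\PP[A\subseteq I,\ B\cap I=\emptyset]=\EE_{A,B}\big[\prod_{y\in A}q_y\prod_{y\in B}(1-q_y)\big]$;
\item $\EE_{A,B}[w_x]\le\lambda(1-\kappa)^{-|N^-(x)\cap B|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi\in\{0,1\}^n$ equal $1$ on $A$ and $0$ on $B$.
Its probability in the original process is $\prod_{y:\,\xi_y=1}q_y\prod_{y:\,\xi_y=0}(1-q_y)$.
Its probability in the forced process is the same product without the factors indexed by $A\cup B$.
Summing over all such $\xi$ gives~(i).

In the forced process, the conditional expectation of $(1-\xi_y)/(1-q_y)$ given $\xi_1,\dots,\xi_{y-1}$ is $1$ if $y\notin A\cup B$, is $0$ if $y\in A$, and is at most $(1-\kappa)^{-1}$ if $y\in B$.
This factor is non-negative and is determined by $\xi_1,\dots,\xi_y$.
We may therefore remove the factors of $w_x$ one at a time, from last to first, which gives~(ii).
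\end{proof}

\section{Proof of Theorem~\ref{thm:pair}}\label{sec:pair}

We force $u$ and $v$ into the set and their earlier neighbours out of it, and check that with probability at least $1/2$ neither $w_u$ nor $w_v$ exceeds the cap.

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Lemma~\ref{lem:forced}(ii) with $A=B=\emptyset$ gives $\PP[x\in I]=\EE[q_x]\le\EE[w_x]\le\lambda$.

Now let $uv$ be a non-edge.
The sets $A\coloneqq\{u,v\}$ and $B\coloneqq N^-(u)\cup N^-(v)$ are disjoint, and $|B|\le2D$ by~\ref{P1}.
For $z\in A$, put $\pi_z\coloneqq\prod_{y\in N^-(z)}(1-q_y)$.
In the forced process $\xi$ vanishes on $B$, so $w_z=\lambda/\pi_z$.
Since $\prod_{y\in B}(1-q_y)\ge\pi_u\pi_v$, Lemma~\ref{lem:forced}(i) gives
\begin{equation}\label{eq:pair}
\PP[u,v\in I]\ge\EE_{A,B}\big[q_u\pi_u\cdot q_v\pi_v\big].
\end{equation}

Let $Z\coloneqq\sum_{y\in B}q_y$.
Every $y\in B$ is distinct from $u$ and $v$, so by~\ref{P2} it has at most $2r$ neighbours in $B$.
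As $(1-\kappa)^{2r}\ge1-2r\kappa=1/2$, Lemma~\ref{lem:forced}(ii) shows that $\EE_{A,B}[q_y]\le2\lambda$.
Hence $\EE_{A,B}[Z]\le4\lambda D$, and Markov's inequality yields
\[
\PP_{A,B}[Z\le8\lambda D]\ge1/2.
\]
Suppose that $Z\le8\lambda D$ and let $z\in A$.
Using $1-q\ge e^{-2q}$ for $0\le q\le1/4$, and then $4\lambda D\le e^{4\lambda D}$, we get
\[
w_z=\frac{\lambda}{\pi_z}\le\lambda e^{2Z}\le\lambda e^{16\lambda D}\le\frac{e^{20\lambda D}}{4D}=\frac1{4r}=\kappa.
\]
Thus $q_z=w_z$, that is, $q_z\pi_z=\lambda$.
The non-negative random variable in~\eqref{eq:pair} therefore equals $\lambda^2$ with probability at least $1/2$, and so $\PP[u,v\in I]\ge\lambda^2/2$.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:sparse} and~\ref{lem:lower}}\label{sec:standard}

Both proofs are standard union bounds.
We write $d\coloneqq pn$, so that $2\le d\le n$, and use the estimate $\binom Nk\le(eN/k)^k$.

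\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $1\le s\le n$ and $m\coloneqq\lceil3ds\rceil\ge2s$.
The probability that some set of $s$ vertices spans at least $m$ edges is at most
\[
\binom ns\left(\frac{es^2p}{2m}\right)^m
\le\left(\frac{en}{s}\right)^s\left(\frac{es}{6n}\right)^{2s}
=\left(\frac{e^3s}{36n}\right)^s
\le\frac sn\left(\frac23\right)^s.
\]
These bounds sum to at most $6/n$.
So with probability at least $1-6/n$, every non-empty subgraph has a vertex of degree less than $6d\le D$.
Deleting such vertices one at a time and labelling them $n,n-1,\dots,1$ gives~\ref{P1}.

Next let $\ell\coloneqq\lceil r\rceil$.
Since $r=6\eps^{-1}d^{1-\eps/2}$, we have $\ell\ge6/\eps$ and $enp^2/\ell\le pd^{\eps/2}\le n^{-\eps/2}$.
Hence~\ref{P2} fails with probability at most
\[
n^2\binom n\ell p^{2\ell}\le n^{2-\eps\ell/2}\le1/n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
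Let $a\coloneqq\lfloor5p^{-1}\log d\rfloor$.
As $p\to0$, we have $a\to\infty$ and, for large $n$, $a-1\ge4p^{-1}\log d$.
In particular $en/a\le d$, because $4\log2>e$.
The expected number of independent sets of size $a$ is thus at most $(en/a)^ae^{-pa(a-1)/2}\le d^{-a}=o(1)$, and so $\alpha(G_{n,p})\le a$ with high probability.

By Chebyshev's inequality, with high probability $G_{n,p}$ has at least $dn/4$ edges.
Any one graph with this many edges has probability at most $p^{dn/4}\le n^{-\eps dn/4}$.
Consequently, for any prescribed family of at most $n^{\eps dn/5}$ graphs on $[n]=\{1,\dots,n\}$, with high probability $G_{n,p}$ lies outside the family.
We apply this twice.

The number of subsets of $[n]$ of size at most $a$ is at most
\[
\sum_{i=0}^n\binom ni d^{a-i}=d^a(1+1/d)^n\le d^ae^{1/p}\le\exp\big(8p^{-1}\log^2d\big).
\]
A graph is determined by any cover of its non-edges by independent sets.
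Hence at most $\exp(8tp^{-1}\log^2d)$ graphs $G$ on $[n]$ have $\alpha(G)\le a$ and $\cov(G)\le t$.
Taking $t=\lfloor\eps d^2\log n/(40\log^2d)\rfloor$ proves the second bound.
Finally, a graph on $[n]$ of Prague dimension at most $t$ is determined by $t$ maps $[n]\to[n]$, so there are at most $n^{nt}$ such graphs.
Taking $t=\lfloor\eps d/5\rfloor$ proves the third bound.
\end{proof}

\end{document}
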